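\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools,enumitem,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}[section]
\renewcommand{\thestep}{\arabic{step}}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\EExt}{\mathscr{E}\!\mathit{xt}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
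\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}

\begin{document}

\title{Vanishing and injectivity for $\QQ$-schemes via the closed fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F17; Secondary 14B05, 14E15, 13F40}
\keywords{vanishing theorems, injectivity theorems, excellent schemes, formal
functions, Du Bois singularities}

\begin{abstract}
  We give a short proof of Murayama's theorem that Kawamata--Viehweg vanishing
  and Koll\'ar injectivity hold for proper morphisms of Noetherian schemes of
  equal characteristic zero. After a blowup, the closed fiber is a divisor whose
  negative is globally generated. Filtering by rational multiples of this
  divisor reduces both statements to Hodge theory on a proper scheme over the
  residue field. The morphism is never approximated by morphisms of varieties.
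\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $f\colon X\to Y$ be a proper morphism of complex varieties. Much of what is
known about adjoint divisors on $X$ rests on the relative Kawamata--Viehweg
vanishing theorem \cite[Theorem 1-2-3]{KMM87} and on Koll\'ar's injectivity
theorem \cite[Theorem 2.2]{Kol86}. The usual proofs compactify $Y$ in order to
use Hodge theory. This cannot be done when $Y$ is, for instance, the spectrum of
a formal power series ring.

Murayama showed that both theorems nevertheless hold for schemes of equal
characteristic zero. His result settled conjectures of Boutot \cite{Bou87} and
Kawakita \cite{Kaw15}, and it underlies the minimal model program for excellent
$\QQ$-schemes \cite{LM}. The purpose of this paper is to give a simpler proof of
it in its original generality. See \S\ref{sect:conventions} for terminology.

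\begin{alphthm}[{\cite[Theorem A]{Mur25}}]\label{thm:main}
  Let $Y$ be a Noetherian $\QQ$-scheme with a dualizing complex, and let
  $f\colon X\to Y$ be proper and maximally dominating. Let $\Delta\ge0$ be a
  $\QQ$-Weil divisor on $X$, and assume that either
  \begin{enumerate}[label=$(\alph*)$]
    \item $X$ is regular, $\Supp\Delta$ has simple normal crossings, and
      $\lfloor\Delta\rfloor=0$; or
    \item $Y$ is locally excellent, $X$ is normal, and $(X,\Delta)$ is klt.
  \end{enumerate}
  Let $N$ be a Cartier divisor and $M$ a $\QQ$-Cartier $\QQ$-divisor with
  $N\sim_\QQ K_X+\Delta+M$.
  \begin{enumerate}[label=$(\roman*)$]
    \item If $M$ is $f$-nef and $f$-big, then $R^if_*\cO_X(N)=0$ for every $i>0$.
    \item If $M$ is $f$-semi-ample, and $D,D'$ are effective Weil divisors with
      $\cO_X(D+D')\simeq\cO_X(nM)$ for some $n>0$ such that $nM$ is Cartier, then
      \[
        R^if_*\cO_X(N)\longrightarrow R^if_*\cO_X(N+D)
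      \]
      is injective for every $i$.
  \end{enumerate}
\end{alphthm}

The proof in \cite{Mur25} writes $f$ as a limit of morphisms of varieties over
$\QQ$. These varieties may be singular. One therefore passes to the system of all
their resolutions, identifies its limit with the Zariski--Riemann space of $X$,
proves a limit theorem for local cohomology, and descends to $X$ using a
characterization of pseudo-rationality. Kawamata coverings then introduce
$\Delta$. Murayama's later paper \cite{Mur} allows log canonical boundaries and
treats one local cohomology class at a time, but it still relies on Noetherian
approximation and on the limit theorem. Lyu's vanishing theorem over valuation
rings \cite{Lyu} also proceeds by descent to rings essentially of finite type
over $\QQ$.

We work instead with the variety that is already present, namely the closed
fiber. Standard reductions deduce Theorem \ref{thm:main} from the following
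statement, which has the form of the Esnault--Viehweg injectivity theorem
\cite[Theorem 5.1]{EV92}.

\begin{alphthm}\label{thm:snc}
  Let $(R,\fm,k)$ be a Noetherian local $\QQ$-algebra with a dualizing complex.
  Let $X$ be a regular integral scheme, proper over $R$, such that
  $\fm\cO_X=\cO_X(-E)$ for an effective divisor $E$. Let $\Delta$ be a
  $\QQ$-divisor with coefficients in $[0,1)$ such that $\Supp(\Delta+E)$ has
  simple normal crossings. Let $N$ be a divisor with $N\sim_\QQ K_X+\Delta+M$,
  where $M$ is semi-ample. Then
  \[
    H^i\bigl(X,\cO_X(N)\bigr)\longrightarrow H^i\bigl(X,\cO_X(N+D)\bigr)
  \]
  is injective for every $i$ and every effective divisor $D$ supported in
  $\Supp\Delta$.
\end{alphthm}

\subsection*{Outline of proof}
For $t\ge0$, consider the divisor
\begin{equation}\label{eq:Nt}
  N_t\coloneqq N-\lfloor\Delta+tE\rfloor
  \ \sim_\QQ\ K_X+\{\Delta+tE\}+(M-tE).
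\end{equation}
The elements of $\fm$ generate $\cO_X(-E)$. Hence $M-tE$ is semi-ample for
rational $t$, and $N_t$ is an adjoint divisor of the same kind as $N$. Given this
observation, the proof of Theorem \ref{thm:snc} has two parts.
\begin{enumerate}[label=$(\textup{\Roman*})$]
  \item By the theorem on formal functions, a nonzero cohomology class of
    $\cO_X(N)$ is detected by one graded piece of the filtration $\cO_X(N_t)$.
    This piece is an invertible sheaf on a reduced divisor $S\le E$
    (\S\ref{sect:snc}).
  \item The resulting class on $S$ stays nonzero in the cohomology of
    $\cO_X(N+D)|_G$ for a suitable thickening $G$ of $S$. Since $G$ is proper over
    a field, this can be shown by Hodge theory (\S\ref{sect:fiber}).
\end{enumerate}
We deduce Theorem \ref{thm:main} in \S\ref{sect:klt}. As in \cite{Mur25}, we use
Grothendieck duality and resolution of singularities for excellent $\QQ$-schemes.
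The other substantial input is Theorem \ref{thm:db}, a statement about complex
varieties that takes the place of the classical vanishing and injectivity
theorems. We need no limits of schemes, Zariski--Riemann spaces,
pseudo-rationality, or Kawamata coverings, and we use neither Artin approximation
nor N\'eron--Popescu desingularization.\medskip

Both parts of the argument have precedents. Removing exceptional curves one at a
time and then applying formal functions is the standard method on surfaces; see
\cite[Theorem 10.4]{Kol13}, a result going back to Lipman \cite{Lip78}.
Filtrations like \eqref{eq:Nt}, with an anti-ample exceptional divisor in place
of $E$, are used for birational vanishing theorems in positive and mixed
characteristic by Arvidsson \cite[Proposition 8]{Arv} and Ishii \cite[\S3]{Ish};
see also \cite{BK23}. Over a complete discrete valuation ring, where the closed
fiber is already a divisor, cases of Theorem \ref{thm:main} were obtained from the
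geometry of that fiber by Boucksom, Favre, and Jonsson \cite[Appendix B]{BFJ16}
and by Musta\c{t}\u{a} and Nicaise \cite[\S5]{MN15}. In \S\ref{sect:fiber}, the
use of locally constant functions to lift classes to thickenings is an idea of
Du Bois and Jarraud \cite{DJ74}. The use of eigensheaves on a cyclic cover follows
Esnault--Viehweg \cite{EV92}, Koll\'ar \cite[Chapters 9 and 12]{Kol95}, and Fujino
\cite[Chapter 5]{Fuj17}. Our contribution is to observe that, once $\fm$ is blown
up, these ideas combine to prove the whole theorem over a base of any dimension.

\subsection*{Notation}
A \textsl{divisor} has integer coefficients unless it is called a $\QQ$-divisor.
We write $\{\Gamma\}=\Gamma-\lfloor\Gamma\rfloor$, and we abbreviate ``simple
normal crossings'' to \textsl{snc}. For a divisor $P$ on $X$ and a closed
subscheme $G\subseteq X$, we set $H^i(X,P)=H^i(X,\cO_X(P))$ and
$\cO_G(P)=\cO_X(P)|_G$.

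\section{Preliminaries}
This section fixes conventions and states the main results that we quote.

\subsection{Canonical divisors and relative positivity}\label{sect:conventions}
Let $f\colon X\to Y$ be proper with $X$ normal, and let $\omega_Y^\bullet$ be a
dualizing complex. On each connected component of $X$, the sheaf
$\omega_X=\cO_X(K_X)$ is the lowest nonzero cohomology sheaf of
$f^!\omega_Y^\bullet$. If $X$ is regular, it is invertible and is the only nonzero
one. Canonical divisors on birational models are defined by the same rational
section. A pair $(X,\Delta)$ with $\Delta\ge0$ is \textsl{klt} if $K_X+\Delta$ is
$\QQ$-Cartier and $\lceil K_{X'}-g^*(K_X+\Delta)\rceil\ge0$ for every proper
birational $g\colon X'\to X$ with $X'$ normal. For excellent $\QQ$-schemes this
can be tested on one log resolution \cite[Corollary 2.13]{Kol13}.

The morphism $f$ is \textsl{maximally dominating} if each irreducible component of
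$X$ dominates one of $Y$. In this case $M$ is \textsl{$f$-big} if it is big on
the generic fiber of each component of $X$. It is \textsl{$f$-nef} if it is nef
on every fiber, and \textsl{$f$-semi-ample} if some positive multiple is globally
generated over each affine open subset of $Y$. A scheme is \textsl{locally
excellent} if its local rings are excellent.

\subsection{Duality}
Let $(R,\fm,k)$ be a Noetherian local ring with a dualizing complex
$\omega_R^\bullet$, shifted so that $\RR\Gamma_\fm(\omega_R^\bullet)$ is the
injective hull $I$ of $k$. Let $f\colon X\to\Spec R$ be proper, with $X$ regular
and integral, and write $f^!\omega_R^\bullet=\omega_X[d]$. For coherent $\sF$,
Grothendieck duality \cite[Chapter VII, Corollary 3.4]{Har66} gives
\[
  \RR\Hom_X(\sF,\omega_X[d])\simeq
  \RR\Hom_R\bigl(\RR\Gamma(X,\sF),\omega_R^\bullet\bigr).
\]
If a power of $\fm$ kills $\sF$, we may replace $\omega_R^\bullet$ by $I$ on the
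right. For such $\sF$ we obtain functorial isomorphisms
\begin{equation}\label{eq:duality}
  \Ext^i_X(\sF,\omega_X)\simeq\Hom_R\bigl(H^{d-i}(X,\sF),I\bigr).
\end{equation}

\subsection{Resolution of singularities}
Applying Chow's lemma, blowing up $\fm\cO_X$ if it is nonzero, and then applying
Hironaka's theorem (\cite{Hir64}; see \cite[Theorem 1.1]{Tem08}) gives the
following.

\begin{theorem}\label{thm:res}
  Let $X$ be an integral scheme, proper over an excellent local $\QQ$-algebra
  $(R,\fm)$, and let $Z\subsetneq X$ be closed. There is a birational morphism
  $g\colon X'\to X$, with $X'$ regular, integral, and projective over $R$, such
  that $\fm\cO_{X'}$ is invertible or zero, and such that $g^{-1}(Z)$ and the
  exceptional locus of $g$ lie in a single snc divisor.
\end{theorem}

\subsection{Du Bois singularities}
Being Du Bois is a Zariski local property of reduced schemes of finite type over
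$\CC$. We do not need the definition, only the following facts.

\begin{theorem}\label{thm:db}
  Let $T$ be a reduced scheme of finite type over $\CC$.
  \begin{enumerate}[label=$(\arabic*)$]
    \item If $T$ is proper and Du Bois, then
      $H^j(T^{\mathrm{an}},\CC)\to H^j(T^{\mathrm{an}},\cO_{T^{\mathrm{an}}})$ is
      surjective for all $j$.
    \item If $T$ has normal crossings singularities, then $T$ is Du Bois.
    \item If $\rho\colon T'\to T$ is finite, $T'$ is Du Bois, and
      $\cO_T\to\rho_*\cO_{T'}$ is a split injection of $\cO_T$-modules, then $T$
      is Du Bois.
  \end{enumerate}
\end{theorem}

Statements (1) and (2) are due to Du Bois \cite[\S4]{DB81}, and (3) is due to
Kov\'acs \cite[\S2]{Kov99}.

\section{An injectivity theorem on the closed fiber}\label{sect:fiber}
This section contains all of the Hodge theory in the paper. We first prove a
surjectivity statement over a field and then dualize it.

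\begin{lemma}\label{lem:hodge}
  Let $G$ be a proper scheme over a field $k$ of characteristic zero, let
  $S=G_{\mathrm{red}}$, and let $B_1,\dots,B_r$ be effective Cartier divisors on
  $G$. Assume that $S$ is covered by open sets $U$ with \'etale maps
  \begin{equation}\label{eq:chart}
    U\longrightarrow\Spec k[x_1,\dots,x_p,z_1,\dots,z_q]/(x_1\cdots x_p)
  \end{equation}
  such that the nonempty $B_\nu|_U$ are cut out by distinct coordinates among the
  $z$'s. Let $\sL$ be an invertible sheaf with
  $\sL^m\simeq\cO_G(\sum b_\nu B_\nu)$, where $m\ge2$ and $0<b_\nu<m$. Then for
  every $C=\sum c_\nu B_\nu$ with integers $c_\nu\ge0$, the map
  \[
    H^j\bigl(G,\sL^{-1}(-C)\bigr)\longrightarrow H^j\bigl(S,\sL^{-1}|_S\bigr)
  \]
  is surjective for every $j$.
\end{lemma}

\begin{proof}
  The data, including finitely many charts \eqref{eq:chart}, are defined over a
  finitely generated subfield of $k$, which embeds in $\CC$. Cohomology commutes
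  with field extensions, so we may assume $k=\CC$. The given isomorphism makes
  \[
    \sA=\bigoplus_{a=0}^{m-1}
    \sL^{-a}\Bigl(\sum_\nu\lfloor ab_\nu/m\rfloor B_\nu\Bigr)
  \]
  a $\ZZ/m$-graded $\cO_G$-algebra whose part of degree one is $\sL^{-1}$. Let
  $\pi\colon\Spec_G\sA\to G$ be the corresponding cyclic cover, and let
  $T=\pi^{-1}(S)$.

  We claim that $T$ is Du Bois. Near a given point of $G$, let $B_1,\dots,B_s$ be
  the divisors through that point, with local equations $z_1,\dots,z_s$ lifting
  coordinates in \eqref{eq:chart}. A local generator $e$ of $\sL^{-1}$ satisfies
  $e^m=u\prod_{\nu\le s} z_\nu^{b_\nu}$ in $\sA$ for a unit $u$. The algebra
  \[
    \sA'=\cO_G[v,w_1,\dots,w_s]/(v^m-u,\ w_1^m-z_1,\ \dots,\ w_s^m-z_s)
  \]
  is graded by $(\ZZ/m)^{1+s}$, and each graded piece is free on one monomial.
  The substitution $e\mapsto v\prod w_\nu^{b_\nu}$ sends the generator
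  $e^a/\prod z_\nu^{\lfloor ab_\nu/m\rfloor}$ of the $a$-th summand of $\sA$ to
  $v^a\prod w_\nu^{ab_\nu\bmod m}$. It thus identifies $\sA$ with the sum of the
  pieces whose degrees lie in the subgroup generated by $(1,b_1,\dots,b_s)$. The
  other pieces form a complementary $\sA$-submodule, and this splitting persists
  after restricting to $S$. By \eqref{eq:chart}, the scheme $\Spec_S(\sA'|_S)$ has
  normal crossings: we have adjoined roots of some of the coordinates $z_\nu$ and
  a root of a unit. Hence $T$ is reduced, and it is Du Bois by Theorem
  \ref{thm:db}(2) and (3).

  By GAGA we may now work in the analytic topology. Since $T$ and $\Spec_G\sA$
  have the same underlying space, we have $\mu_m$-equivariant maps
  $\pi_*\CC\to\sA\to\sA|_S$. Their composition is surjective on cohomology, by
  Theorem \ref{thm:db}(1) and the finiteness of $\pi$. Taking eigensheaves of
  degree one gives a direct summand $\sV$ of $\pi_*\CC$ and maps
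  \[
    \sV\longrightarrow\sL^{-1}\longrightarrow\sL^{-1}|_S
  \]
  whose composition is again surjective on cohomology.

  It remains to see that the first map factors through the subsheaf
  $\sL^{-1}(-C)$. We check this on stalks. Away from the $B_\nu$, the subsheaf is
  all of $\sL^{-1}$. A germ of $\sV$ at a point $\xi\in B_\nu$ is a locally
  constant function near $\pi^{-1}(\xi)$ that is a multiple of $e$. Since $e$
  vanishes at every point of $\pi^{-1}(\xi)$, the germ is zero.
\end{proof}

\begin{proposition}\label{prop:fiber}
  Let $(R,\fm,k)$ be a Noetherian local $\QQ$-algebra with a dualizing complex,
  and let $X$ be regular, integral, and proper over $R$. Let $S$ be a reduced
  divisor contained in the closed fiber. Let $B$ be a $\QQ$-divisor with
  coefficients in $[0,1)$ and no component in common with $S$, such that
  $\Supp(S+B)$ is snc. Let $P$ be a divisor with $P\sim_\QQ K_X+B$. If $G$ and $C$
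  are effective divisors with $\Supp G=S$ and $\Supp C\subseteq\Supp B$, then the
  natural map
  \begin{equation}\label{eq:fibermap}
    \frac{\cO_X(P+S)}{\cO_X(P)}\longrightarrow\frac{\cO_X(P+C+G)}{\cO_X(P+C)}
  \end{equation}
  is injective on $H^i$ for every $i$.
\end{proposition}

\begin{proof}
  Choose a coefficient field $k\subseteq\hat R$. A power of $\fm$ kills $\cO_G$,
  so $G$ is proper over $k$. The components $B_\nu$ of $B$ restrict to effective
  Cartier divisors on $G$. At a closed point $\xi\in S$, choose a regular system
  of parameters $x_1,\dots,x_p,z_1,\dots,z_q$ of $\cO_{X,\xi}$ such that $S$ is
  defined by $x_1\cdots x_p$ and each $B_\nu$ through $\xi$ is defined by one of
  the $z$'s. The extension $\kappa(\xi)/k$ is finite and separable, so
  $\hat\cO_{X,\xi}=\kappa(\xi)[[x,z]]$ as a $k$-algebra. These parameters
  therefore define an \'etale chart \eqref{eq:chart} on $S$ near $\xi$.

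  Set $L=P-K_X$, and choose $m\ge2$ such that $mB$ is integral and $mL\sim mB$.
  By Lemma \ref{lem:hodge}, the map
  \begin{equation}\label{eq:dualmap}
    \frac{\cO_X(-L-C)}{\cO_X(-L-C-G)}\longrightarrow
    \frac{\cO_X(-L)}{\cO_X(-L-S)}
  \end{equation}
  is surjective on all cohomology groups. By \eqref{eq:duality}, it induces an
  injection on $\Ext^{i+1}_X(-,\omega_X)$. Each side of \eqref{eq:dualmap} is
  displayed with a locally free resolution of length one. Dualizing these
  resolutions shows that $\EExt^1(-,\omega_X)$ turns \eqref{eq:dualmap} into
  \eqref{eq:fibermap}, and that the other $\EExt$ sheaves vanish. The injection on
  $\Ext^{i+1}_X(-,\omega_X)$ is therefore $H^i$ of \eqref{eq:fibermap}.
\end{proof}

\section{The injectivity theorem for normal crossings pairs}\label{sect:snc}
We now pass from the closed fiber to $X$ using the filtration \eqref{eq:Nt}.

\begin{proof}[Proof of Theorem \ref{thm:snc}]
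  Let $\alpha\in H^i(X,N)$ be nonzero. We show in three steps that its image in
  $H^i(X,N+D)$ is nonzero.

  \begin{step}\label{step:jump}
    Detecting $\alpha$ on the closed fiber.
  \end{step}
  The divisors $N_t=N-\lfloor\Delta+tE\rfloor$ form a decreasing, right-continuous
  step function of $t\ge0$, whose jumps form a discrete set of positive rational
  numbers. We have $N_0=N$, and $\cO_X(N_c)=\fm^c\cO_X(N)$ for integers $c\ge0$.
  By Krull's intersection theorem and the theorem on formal functions
  \cite[Th\'eor\`eme 4.1.5]{EGAIII}, the map
  \[
    H^i(X,N)\longrightarrow\varprojlim_c H^i\bigl(X,\cO_X(N)/\cO_X(N_c)\bigr)
  \]
  is injective. Thus $\alpha$ does not lift to $H^i(X,N_c)$ for large $c$.

  Let $t$ be the least number such that $\alpha$ does not lift to $H^i(X,N_t)$.
  Then $t$ is a jump. For small $\varepsilon>0$ we have
  $N_{t-\varepsilon}=N_t+S$, where $S$ is the sum of the components of $E$ whose
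  coefficient in $\Delta+tE$ is an integer. Choose a lift
  $\beta\in H^i(X,N_t+S)$ of $\alpha$. Since $\beta$ does not lift to
  $H^i(X,N_t)$, its image in $H^i(S,\cO_S(N_t+S))$ is nonzero.

  \begin{step}
    Choosing a boundary $B$ with $N_t\sim_\QQ K_X+B$.
  \end{step}
  Since $M$ is semi-ample and $\cO_X(-E)=\fm\cO_X$ is globally generated, there is
  an $\ell\ge2$ such that $\ell(M-tE)$ is integral and its sheaf is generated by
  finitely many global sections. Let $H$ be the zero divisor of a general
  $\QQ$-linear combination of them.

  The strata of $\Supp(\Delta+E)$ contained in $E$ are smooth over $k$, and
  $\QQ$-points are Zariski dense in affine space over $k$. By Bertini's theorem
  over $k$, the divisor $H$ cuts each such stratum in a smooth divisor, possibly
  empty. So at each closed point of $H\cap E$, the equations of $H$ and of the
  components of $\Delta+E$ through that point are part of a regular system of
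  parameters. Every closed point of $X$ lies on $E$, by properness. Hence
  $H+\Supp(\Delta+E)$ is a reduced snc divisor. Set
  \[
    B=\{\Delta+tE\}+\tfrac1\ell H.
  \]
  Its coefficients lie in $[0,1)$, and $N_t\sim_\QQ K_X+B$ by \eqref{eq:Nt}. Each
  component of $\Delta+E$ is a component of exactly one of $S$ and $B$.

  \begin{step}
    Applying Proposition \ref{prop:fiber}.
  \end{step}
  The divisor $N+D-N_t=D+\lfloor\Delta+tE\rfloor$ is at least $S$ and is supported
  in $\Supp(\Delta+E)$. We can therefore write it as $C+G$ with $C,G$ effective,
  $\Supp C\subseteq\Supp B$, and $\Supp G=S$. In the commutative diagram
  \[
    \begin{tikzcd}
      H^i(X,N_t+S)\rar\dar & H^i(X,N+D)\dar\\
      H^i\bigl(S,\cO_S(N_t+S)\bigr)\rar[hook] & H^i\bigl(G,\cO_G(N+D)\bigr)
    \end{tikzcd}
  \]
  the bottom map is injective by Proposition \ref{prop:fiber} with $P=N_t$. The
  left map does not kill $\beta$, so the top map does not kill it either.
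  Finally, $\alpha$ and $\beta$ have the same image in $H^i(X,N+D)$.
\end{proof}

\begin{remark}
  If $M$ is ample in Theorem \ref{thm:snc}, then Step \ref{step:jump} gives
  vanishing without \S\ref{sect:fiber}. At any jump $t$, write $S=\sum S_j$ as a
  sum of prime divisors and put $S_{<j}=\sum_{h<j}S_h$. By adjunction,
  \[
    (N_t+S_{<j}+S_j)|_{S_j}\sim_\QQ
    K_{S_j}+\bigl(\{\Delta+tE\}+(1-\varepsilon)S_{<j}\bigr)|_{S_j}
    +\bigl(M-tE+\varepsilon S_{<j}\bigr)|_{S_j},
  \]
  and the last term is ample for small rational $\varepsilon>0$. This divisor has
  no higher cohomology, by Kawamata--Viehweg vanishing on the smooth projective
  $k$-variety $S_j$. For $i>0$, every class in $H^i(X,N)$ therefore lifts across
  every jump, and so is zero. We do not use this below.
\end{remark}

\section{Vanishing and injectivity for klt pairs}\label{sect:klt}
It remains to deduce Theorem \ref{thm:main} from Theorem \ref{thm:snc}. The
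reductions are the ones familiar from the case of varieties.

\begin{setup}\label{setup}
  Let $(R,\fm,k)$ be an excellent local $\QQ$-algebra with a dualizing complex.
  Let $X$ be normal, integral, and proper over $R$, let $(X,\Delta)$ be klt, and
  let $N\sim_\QQ K_X+\Delta+M$ be Cartier. Here we call $M$ \textsl{nef} if it is
  nef on the closed fiber, and \textsl{big} if it is big on the fiber containing
  the generic point of $X$.

  By a \textsl{resolution} we mean a morphism $g\colon X'\to X$ as in Theorem
  \ref{thm:res} with $Z\supseteq\Supp\Delta$. Given one, define $F$, $\Delta'$,
  and $N'$ by
  \[
    F=\bigl\lceil K_{X'}-g^*(K_X+\Delta)\bigr\rceil,\qquad
    K_{X'}+\Delta'=g^*(K_X+\Delta)+F,\qquad N'=g^*N+F.
  \]
  Then $F$ is effective and exceptional, $\Delta'$ has snc support and
  coefficients in $[0,1)$, and $N'\sim_\QQ K_{X'}+\Delta'+g^*M$. There are
  pullback maps
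  \begin{equation}\label{eq:pullback}
    H^i(X,N)\longrightarrow H^i(X',N').
  \end{equation}
\end{setup}

\begin{lemma}\label{lem:trace}
  In Setup \ref{setup}, if $X$ is regular, then the maps \eqref{eq:pullback} are
  injective.
\end{lemma}

\begin{proof}
  Since $\Delta\ge0$, we have $F\le K_{X'}-g^*K_X$. The trace
  $\RR g_*\omega_{X'}\to\omega_X$ and the projection formula give maps
  \[
    \cO_X(N)\longrightarrow\RR g_*\cO_{X'}(N')\longrightarrow
    \RR g_*\omega_{X'}\otimes\cO_X(N-K_X)\longrightarrow\cO_X(N).
  \]
  The composition is an endomorphism of an invertible sheaf. It is the identity
  on the dense open set over which $g$ is an isomorphism, hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  In $(ii)$, injectivity for $D+D'$ implies injectivity for $D$. So we may assume
  that $D$ is Cartier and $D\sim nM$.

  \begin{step}
    It suffices to prove $(i)$ and $(ii)$ in Setup \ref{setup}.
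  \end{step}
  Both conclusions can be checked on stalks, so we may assume that $Y=\Spec R$ is
  local. In case $(b)$, the ring $R$ is excellent, and we treat the connected
  components of $X$ one at a time.

  In case $(a)$, we first base change to the excellent ring $\hat R$. The
  conclusions descend by faithful flatness. The complex
  $\omega_R^\bullet\otimes_R\hat R$ is dualizing
  \cite[Chapter V, Corollary 3.5]{Har66}, and $f^!$ commutes with flat base change
  \cite[Theorem 2]{Ver69}, so $K_X$ pulls back to a canonical divisor. All closed
  points of $X_{\hat R}$ lie in the closed fiber, where $X_{\hat R}$ and $X$ have
  the same completed local rings. Thus $(a)$ still holds, and in particular the
  pair is klt. Semi-ampleness and nefness on the closed fiber are preserved. So is
  bigness: by flatness, each component of $X_{\hat R}$ dominates a component of
  $X$, so its generic fiber is a component of a field extension of the generic
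  fiber of the latter. We now pass to connected components as before.

  \begin{step}\label{step:inj}
    If the maps \eqref{eq:pullback} are injective for every resolution, then
    $(ii)$ holds. In particular, $(ii)$ holds if $X$ is regular.
  \end{step}
  Choose a resolution for which $Z$ contains $\Supp(\Delta+D)$, and also contains
  the closed fiber if $\fm\cO_X\ne0$. For small rational $\varepsilon>0$, we have
  \[
    N'\sim_\QQ K_{X'}+(\Delta'+\varepsilon g^*D)+(1-n\varepsilon)g^*M,
  \]
  where $\Delta'+\varepsilon g^*D$ has coefficients in $[0,1)$ and the last term
  is semi-ample. By Theorem \ref{thm:snc}, the map
  $H^i(X',N')\to H^i(X',N'+g^*D)$ is injective. (If $\fm\cO_X=0$, then $X'$ is
  smooth over $k$, and we apply Theorem \ref{thm:snc} after the faithfully flat
  base change $k\to k[[\tau]]$.) Its composition with \eqref{eq:pullback} is
  injective and factors through $H^i(X,N)\to H^i(X,N+D)$, which proves $(ii)$. The
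  last assertion follows from Lemma \ref{lem:trace}.

  \begin{step}\label{step:van}
    Statement $(i)$ holds if $X$ is regular.
  \end{step}
  By Lemma \ref{lem:trace}, we may replace $(X,\Delta,N,M)$ by
  $(X',\Delta',N',g^*M)$ and so assume that $X$ is projective over $R$. Let $A$ be
  an ample divisor. By Kodaira's lemma on the generic fiber, $\cO_X(aM-A)$ has a
  nonzero section on that fiber for some $a>0$ with $aM$ integral. Clearing
  denominators gives $aM\sim A+\Gamma$ on $X$ with $\Gamma\ge0$. For small
  rational $\varepsilon>0$, the pair $(X,\Delta+\varepsilon\Gamma)$ is klt, and
  \[
    N\sim_\QQ K_X+(\Delta+\varepsilon\Gamma)+M_\varepsilon,\qquad
    M_\varepsilon=(1-a\varepsilon)M+\varepsilon A.
  \]
  The $\QQ$-divisor $M_\varepsilon$ is ample on the closed fiber, hence ample
  \cite[Th\'eor\`eme 4.7.1]{EGAIII}. For $n$ large and divisible there is an
  effective divisor $D\sim nM_\varepsilon$, and $H^i(X,N+D)=0$ for $i>0$ by Serre
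  vanishing. Step \ref{step:inj} then gives $H^i(X,N)=0$ for $i>0$.

  \begin{step}
    The general case of Setup \ref{setup}.
  \end{step}
  Let $g$ be any resolution, and let $\xi\in X$. The ring $\cO_{X,\xi}$ is
  excellent and has a dualizing complex. After base change to it, we have
  $F\sim_\QQ K_{X'}+\Delta'$. The zero divisor is nef, and it is big because $g$
  is birational. Step \ref{step:van} applied over each $\cO_{X,\xi}$ thus shows
  that $R^ig_*\cO_{X'}(F)=0$ for $i>0$. Also $g_*\cO_{X'}(F)=\cO_X$, since $X$ is
  normal and $F$ is effective and exceptional. By the projection formula, the maps
  \eqref{eq:pullback} are isomorphisms. Now $(i)$ follows from Step
  \ref{step:van} applied to $X'$, and $(ii)$ follows from Step \ref{step:inj}.
\end{proof}

\begin{remark}
  On the way to Theorem \ref{thm:main}, Murayama proves a version without boundary
  for locally pseudo-rational $X$ \cite[Theorem B]{Mur25}. Our argument bypasses
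  that statement. For locally excellent $Y$, it follows by applying Theorem
  \ref{thm:main} to a resolution $g$: pseudo-rationality gives
  $g_*\omega_{X'}=\omega_X$, and $(i)$ gives $R^ig_*\omega_{X'}=0$ for $i>0$. We do
  not reprove it for singular $X$ over bases that are not locally excellent, a
  case that is not part of Theorem \ref{thm:main}.
\end{remark}

\end{document}
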